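\documentclass{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\bG}{\overline{\mathcal G}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\sfX}{\mathsf X}
\newcommand{\sfx}{\mathsf x}
\newcommand{\hS}{\widehat S}
\newcommand{\hs}{\widehat\sigma}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
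\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Characterizations of subhyperbolic Hurwitz bisets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Thurston map $f\colon(S^2,P)\to(S^2,P)$ determines a biset $B$ over the pure mapping class group. We determine when $B$ is contracting over a quotient of this group, and in particular when $B$ is subhyperbolic. This happens exactly when the pullback maps have a compact attractor in a canonical partial compactification of the corresponding quotient of Teichm\"uller space. It is also equivalent to the absence of two obstructions. One is a joint spectral radius. The other is carried by subsurfaces, and it occurs already for a quadratic map with five marked points. For topological polynomials the criterion can be read from a finite graph.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
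\tableofcontents

\section{Introduction}

Let $P\subset S^2$ be a finite set with at least four points. Let $f\colon(S^2,P)\to(S^2,P)$ be a \emph{Thurston map}, that is, a branched covering of degree $d\ge2$ which maps $P$ into itself and has its branch values in $P$. Twisting $f$ on both sides by the pure mapping class group $\cG$ produces the \emph{Hurwitz biset} $B$ of $f$. Its elements generate a semigroup $B^*$.

Parry and Pilgrim \cite{PP} attach to $B$ three iterated function systems (IFSs). They act on $\cG$, on the Teichm\"uller space $\cT$, and on a space of weighted multicurves. When the orbifold of $f$ is not Euclidean, Parry and Pilgrim prove that if one of the three is contracting, so are the others.

\begin{defn}
A finite family of self-maps of a locally compact space is \emph{contracting} if there is a compact set $A$ such that each point is sent into $A$ by all sufficiently long compositions of these maps.
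\end{defn}

Contraction over $\cG$ forces every element of $B^*$ to be unobstructed, so it fails already for $z^2+i$. Bartholdi and Nekrashevych \cite{BN} nevertheless solved the twisting problem for $z^2+i$, using a quotient of $\cG$ over which the biset does contract. Following Nekrashevych \cite{N09}, one calls $B$ \emph{subhyperbolic} if its faithful quotient is contracting. In the notes to their introduction, Parry and Pilgrim put forward this property, and an analytic one involving orbifold metrics, as natural relaxations of their theorem. They remark that the two are closely related when $\#P=4$.

We characterize subhyperbolicity for every $P$. In fact we treat all quotients of $B$ at once, with no assumption on the orbifold of $f$. Each of the three systems has a counterpart for a quotient, and a fourth ingredient appears.

\subsection{IFS on $\cG/K$}
A normal subgroup $K\lhd\cG$ is \emph{invariant} if each of its elements lifts, under each map in $B$, to an element of $K$. Then $B$ descends to a biset over $\bG:=\cG/K$, and a basis $\sfX$ of $B$ defines operators $g\mapsto\sfx@g$ on $\bG$, for $\sfx\in\sfX$. There is a largest invariant subgroup $K_{\max}$. The group $\cG/K_{\max}$ is the iterated monodromy group of the correspondence on moduli space. Subhyperbolicity means that this IFS is contracting for $K=K_{\max}$.

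\subsection{IFS on $\cT_K$}
The pullback maps $\sigma_\sfx$ descend to $\cT/K$. In \S\ref{sec:space} we add to $\cT/K$ a boundary stratum for each multicurve that supports a positive multitwist belonging to $K$. The result is a normal complex space $\cT_K$ on which $\bG$ acts properly, and the maps $\sigma_\sfx$ extend to it. For $K=1$ it is $\cT$. For $\#P=4$ it is obtained by filling in the cusps whose twists have finite order in $\bG$.

\subsection{IFS on a vector space $\cV_K$}
For a multicurve $\Gamma$, let $W_\Gamma\subset\R^\Gamma$ be the span of the exponent vectors of the multitwists about $\Gamma$ that lie in $K$. The Thurston linear map $L[F,\Gamma]\colon\R^\Gamma\to\R^{F^{-1}\Gamma}$ of an element $F\in B^*$ induces
\[
\bar L[F,\Gamma]\colon\R^\Gamma/W_\Gamma\to\R^{F^{-1}\Gamma}/W_{F^{-1}\Gamma}.
\]
The maps coming from $B$ form an IFS on the direct sum $\cV_K$ of these quotients, taken over the finitely many $\cG$-orbits of multicurves. Its joint spectral radius is
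\[
\hs_K:=\lim_{n\to\infty}\ \max_{F\in B^n,\,\Gamma}\|\bar L[F,\Gamma]\|^{1/n}.
\]

\subsection{Neutral pieces}
A \emph{piece} of a multicurve $\Gamma$ is a component $S$ of its complement. Collapsing each boundary curve to a point gives a sphere $\hS$. It is marked by the set $A_S$ of these points and of the points of $P\cap S$. If $F^{-1}\Gamma'=\Gamma$, then each piece $S$ of $\Gamma$ has a \emph{parent} $S'$ among the pieces of $\Gamma'$, and $F$ induces a covering $R\colon(\hS,A_S)\to(\hS',A_{S'})$ branched over $A_{S'}$; see \cite{Sel}.

Suppose $F^{-1}\Gamma=\Gamma$, where $\Gamma$ may be empty. We call a piece $S$ \emph{neutral} if it is its own parent and one of the following holds.
\begin{itemize}
\item $R$ is a homeomorphism and $\#A_S\ge4$. We then put $A'_S:=A_S$.
\item $\deg R>1$ and $R$ is a self-covering of a $(2,2,2,2)$-orbifold. We then let $A'_S\subset A_S$ be the set of four cone points.
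\end{itemize}
The stabilizer $\cG_\Gamma$ of $\Gamma$ maps onto the group
\[
H(F,\Gamma):=\prod_{S\text{ neutral}}\PMod(\hS,A'_S).
\]

\subsection*{Main result}

\begin{thm}\label{thm:main}
Let $B$ be a Hurwitz biset and let $K$ be an invariant subgroup of $\cG$. The following are equivalent.
\begin{enumerate}
\item The IFS on $\cG/K$ is contracting.
\item The IFS on $\cT_K$ is contracting.
\item Both of the following hold:
\begin{enumerate}
\item $\hs_K<1$;
\item whenever $F\in B^*$ and $F^{-1}\Gamma=\Gamma$, the image of $K\cap\cG_\Gamma$ in $H(F,\Gamma)$ has finite index.
\end{enumerate}
\end{enumerate}
\end{thm}

For $K=K_{\max}$ this characterizes subhyperbolicity. For $K=1$, condition (3a) excludes neutral pieces, and we recover the theorem of \cite{PP}. In general (3b) does not follow from (3a).

\begin{thm}\label{thm:example}
There is a quadratic Thurston map with hyperbolic orbifold and $\#P=5$ whose Hurwitz biset has $\hs_{K_{\max}}\le1/2$ and is not subhyperbolic.
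\end{thm}

\subsection{Uniform contraction}
Without neutral pieces, the algebraic notion implies the analytic one proposed in \cite{PP}.

\begin{thm}\label{thm:metric}
Suppose $\hs_K<1$ and no element of $B^*$ has a neutral piece. Then there are $\lambda<1$ and a $\bG$-invariant metric on $\cT_K$, compatible with its topology, for which the pullback map of every element of $B$ is $\lambda$-Lipschitz.
\end{thm}

\subsection{Polynomials}
Let $f$ be a topological polynomial, with totally ramified fixed point $\infty\in P$. A \emph{Levy disc} is a closed disc $D\not\ni\infty$ with nontrivial boundary such that, for some $F\in B^*$, a component of $F^{-1}(D)$ is isotopic to $D$ relative to $P$ and maps with degree one. For any $F\in B^*$, a component of $F^{-1}(D)$ is \emph{active} if it contains a nontrivial preimage of a simple closed curve in $D-P$.

\begin{thm}\label{thm:poly}
The Hurwitz biset of a topological polynomial is subhyperbolic if and only if the active preimages of its Levy discs have bounded degree. This condition is decidable.
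\end{thm}

\subsection{Notes}
\begin{enumerate}
\item The closest earlier work is \cite{PP}. Proposition~\ref{prop:linear} and Proposition~\ref{prop:attractor} adapt two of its implications to a quotient. For $K=1$ the second of these already confines orbits to a compact part of moduli space, where pullback contracts uniformly. For general $K$, orbits may tend to the boundary, and the main work, in \S\ref{sec:suff}, is to understand their limits there.

\item Bartholdi, Dudko and Pilgrim \cite{BDP} predict that pullback can fail to contract only on wide annuli and on small spheres whose return maps are homeomorphisms or quotients of torus maps. Our two obstructions correspond to these two cases. Lemma~\ref{lem:chain} is a nonautonomous form of an argument of Douady and Hubbard \cite{DH}.

\item The space $\cT_K$ is a toroidal embedding \cite{KKMS}. Adding boundary points only along chosen monodromy cones is an idea familiar from Hodge theory \cite{KU}. For the relation between Thurston matrices and the tropical moduli space, see Ramadas \cite{Ram}.

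\item For some bisets the correspondence on moduli space is a postcritically finite endomorphism of projective space \cite{Koch}. Our use of limits of inverse branches, on a cover that resolves bounded ramification, is modelled on Ueda's work on such maps \cite{Ueda}. See \cite{Le,SZ} for recent results on their multipliers and Fatou sets. Nekrashevych \cite{N19} has described a postcritically finite skew product whose iterated monodromy group is not contracting.

\item We do not claim that condition (3) is decidable in general. We also leave open whether $\cT/K$ carries a uniformly contracting metric when there are neutral pieces.
\end{enumerate}

\subsection{Outline}
\begin{itemize}
\item \S\ref{sec:bisets} recalls facts about bisets and multitwists.
\item \S\ref{sec:space} constructs $\cT_K$.
\item \S\ref{sec:nec} proves that (1) implies (3).
\item \S\ref{sec:normal} shows that under (3a) the pullback maps form a normal family modulo $\bG$, and proves that (1) and (2) are equivalent.
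\item \S\ref{sec:suff} proves that (3) implies (1), and proves Theorem~\ref{thm:metric}.
\item \S\ref{sec:ex} proves Theorems~\ref{thm:example} and~\ref{thm:poly} and treats the case $\#P=4$.
\end{itemize}

\subsection{Notation and conventions}
Maps of spheres preserve orientation and are taken up to isotopy relative to the marked points. As in \cite{PP} we multiply by the rule $a\cdot b:=b\circ a$, so that $\sigma_{a\cdot b}=\sigma_a\circ\sigma_b$. For $g\in\cG$ we write $g\tau$ for $\sigma_g(\tau)$. A curve is \emph{trivial} if it is inessential or peripheral. Multicurves consist of nontrivial curves and may be empty, and $F^{-1}\Gamma$ is the multicurve of nontrivial preimages of $\Gamma$. The spaces $\R^\Gamma$ carry the sup norm, and their quotients carry the quotient norm. We write $|g|$ for a fixed word norm on $\bG$.

\section{Bisets and multitwists}\label{sec:bisets}

We write $B^n$ for the $n$th tensor power of $B$ and $B^*$ for the union of these powers. An element of $B^n$ has \emph{level} $n$, and it determines a Thurston map by composition. The left action of $\cG$ on $B^n$ is free and has finitely many orbits. A \emph{basis} is a set of orbit representatives. If $\sfX$ is a basis of $B$, then the words of length $n$ in $\sfX$ form a basis of $B^n$. For a basis element $w$ and $g\in\cG$, the equation
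\[
w\cdot g=(w@g)\cdot w'
\]
defines a basis element $w'$ and an element $w@g\in\cG$.

An element $g$ \emph{lifts} under $F\in B^*$ if $F\cdot g=\tilde g\cdot F$ for some $\tilde g\in\cG$. The lift $\tilde g$ is unique, and the elements that lift form a subgroup of finite index. The group $K_{\max}$ consists of the elements that lift under every $F\in B^*$.

We use two standard facts from \cite[\S2.11]{N05}. First, the IFS on $\bG$ is contracting as soon as there are $n$, a basis of $B^n$, and a constant $C$ such that
\begin{equation}\label{eq:half}
|w@g|\le\tfrac12|g|+C
\end{equation}
for all basis elements $w$ and all $g$. Second, if the IFS is contracting, then \eqref{eq:half} holds for all sufficiently long words $w$ in any basis of $B$. In that case, for each $F$ of sufficiently high level there is a constant $C_F$ with
\begin{equation}\label{eq:lift}
|\tilde g|\le\tfrac12|g|+C_F\qquad\text{whenever $g$ lifts under $F$.}
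\end{equation}

For $v\in\Z^\Gamma$ let $\tw(v)$ be the multitwist with exponents $v$. These form a group $\Tw(\Gamma)\cong\Z^\Gamma$. Put $\Lambda_\Gamma:=\{v:\tw(v)\in K\}$, so that $W_\Gamma=\R\Lambda_\Gamma$. The map $L[F,\Gamma]$ sends $\gamma$ to the sum of its nontrivial preimage components, each weighted by the reciprocal of its degree. If $F$ has level $n$ and $v$ is divisible by $(d!)^n$, then $\tw(v)$ lifts under $F$ to $\tw(L[F,\Gamma]v)$. Hence $L[F,\Gamma]$ maps $W_\Gamma$ into $W_{F^{-1}\Gamma}$. The maps $L$ and $\bar L$ respect composition.

The $\cG$-orbit of a multicurve is determined by the partitions of $P$ that its curves induce. Since $K$ is normal, $W_\Gamma$ depends only on this set of partitions. Define the rational cone
\[
C_\Gamma:=W_\Gamma\cap\R_{\ge0}^\Gamma .
\]
Call $\Gamma$ \emph{positive} if $C_\Gamma$ contains a vector with all coordinates positive. The empty multicurve is positive. For $\Gamma'\subset\Gamma$ we have $C_{\Gamma'}=C_\Gamma\cap\R^{\Gamma'}$. So the faces of $C_\Gamma$ are the cones $C_{\Gamma'}$ with $\Gamma'\subset\Gamma$ positive, and such a face spans $W_{\Gamma'}$. If $\Gamma$ is positive, then so is $F^{-1}\Gamma$.

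\section{The space $\cT_K$}\label{sec:space}

\subsection{Coordinates near the boundary}
Let $\cM=\cT/\cG$ be moduli space and $\bM$ its Deligne--Mumford compactification. Cross-ratios embed $\bM$ in a product of projective lines. On each stratum of $\bM$, each cross-ratio is either constant or omits $0,1,\infty$.

The augmented Teichm\"uller space $\widehat\cT$ is the union of the spaces
\[
\cT(\Gamma)=\prod_S\cT(\hS,A_S),
\]
where $S$ runs over the pieces of $\Gamma$, and $\widehat\cT/\cG=\bM$. For each $\gamma\in\Gamma$ choose four points of $P$ that are split into two pairs by $\gamma$ and by no other curve of $\Gamma$. Let $q_\gamma$ be a cross-ratio of these points that vanishes when $\gamma$ is pinched. On $\cT$ write $q_\gamma=\exp(2\pi i\zeta_\gamma)$. This gives a holomorphic map $\zeta\colon\cT\to\C^\Gamma$. Each element of $\cG$ changes $\zeta$ by an integer vector, and we choose the direction of twisting so that $\tw(v)$ changes it by $v$.

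Each point of $\cT(\Gamma)$ has arbitrarily small $\Tw(\Gamma)$-invariant neighborhoods $N$ in $\widehat\cT$ such that $N/\Tw(\Gamma)$ is a polydisc in $\bM$. The polydisc has coordinates $(q,z)$ with $q=(q_\gamma)$, and it meets the boundary in $\{\prod q_\gamma=0\}$; see \cite{HK}. We call $N$, or this polydisc, a \emph{chart of type $\Gamma$}. We always take charts that are relatively compact in larger ones and have $|q_\gamma|<1$.

By a theorem of Selinger \cite{Sel} (see also \cite{KPS}), each $\sigma_F$ extends continuously to $\widehat\cT$ and maps $\cT(\Gamma)$ into $\cT(F^{-1}\Gamma)$. The component of this map belonging to a piece is the pullback map $\sigma_R$, applied to the component belonging to its parent.

\begin{lem}\label{lem:local}
Let $\zeta'$ be the coordinate attached to $F^{-1}\Gamma$. Then
\[
\zeta'\circ\sigma_F=L[F,\Gamma]\,\zeta+c,
\]
where $c$ is bounded in each small chart of type $\Gamma$, extends continuously to $\cT(\Gamma)$, and is holomorphic there.
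\end{lem}

\begin{proof}
Take a chart $N$ that $\sigma_F$ maps into a chart $N'$ of type $F^{-1}\Gamma$. For a suitable integer $e$, the map $\sigma_F$ intertwines $\tw(v)$ and $\tw(Lv)$ for all $v\in e\Z^\Gamma$. So it descends to a continuous map from the polydisc with coordinates $(q^{1/e},z)$ to $N'/\Tw(F^{-1}\Gamma)$. This map is holomorphic by the Riemann extension theorem. Each coordinate $q'_{\gamma'}$ pulls back to a function with no zeros off the boundary, hence to a monomial times a unit. The action on twists shows that the exponents are the entries of $L$. So $2\pi ic$ is a vector of logarithms of units.
\end{proof}

\subsection{The partial compactification}
Over a chart of type $\Gamma$, adjoin to the structure sheaf of $\bM$ the monomials $q^m$, for those $m\in\Z^\Gamma$ that are nonnegative on $C_\Gamma$. This replaces the coordinate space $\C^\Gamma$ by the affine toric variety of the cone $C_\Gamma$. The cones are compatible under passage to faces, so these modifications glue \cite[Ch.~II]{KKMS}. We obtain a normal variety $\cM_K\supset\cM$. It is affine over $\bM$, hence quasi-projective. Over a chart, finitely many of the monomials embed it as a closed subvariety of the product of the polydisc with an affine space.

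By the orbit--cone correspondence, the part of $\cM_K$ over the stratum of type $\Gamma$ is empty unless $\Gamma$ is positive. If $\Gamma$ is positive, it is a bundle with fiber $\C^\Gamma/(\C\Lambda_\Gamma+\Z^\Gamma)$. The local fundamental group of $\cM$ at a point of this bundle is $\Z^\Gamma\cap W_\Gamma$, which has finite image in $\bG$.

By the Grauert--Remmert theorem \cite{GR}, the covering $\cT/K\to\cM$ therefore extends to a branched covering
\[
\pi\colon\cT_K\to\cM_K ,
\]
where $\cT_K$ is a connected normal complex space. The group $\bG$ acts properly on $\cT_K$, with quotient $\cM_K$. Over a small neighborhood of a point of $\cM_K$, the components of the preimage are small neighborhoods of the points in the fiber.

For positive $\Gamma$ put
\[
\Sigma_\Gamma:=\cT(\Gamma)\times(\C^\Gamma/\C\Lambda_\Gamma).
\]
A pair $(x,\xi)\in\Sigma_\Gamma$ determines a point of $\cT_K$. It is the limit of any sequence $\tau_k\in\cT$ such that $\tau_k\to x$ in $\widehat\cT$ and $\zeta(\tau_k)\to\xi$ modulo $\C\Lambda_\Gamma$. In this way $\cT_K$ is identified, as a set, with $(\bigsqcup\Sigma_\Gamma)/K$. The group $\cG_\Gamma$ acts on $\Sigma_\Gamma$ with kernel $\Z^\Gamma\cap W_\Gamma$, and modulo this kernel the action is free and proper. So $\Sigma_\Gamma$ is a covering space of its image, which we call a \emph{stratum}.

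Put $m(u):=\#\Gamma$ for $u$ in this stratum. All points near $u$ have $m\le m(u)$, with equality only in the stratum of $u$.

Since $L[F,\Gamma]$ maps $C_\Gamma$ into $C_{F^{-1}\Gamma}$, Lemma~\ref{lem:local} shows that the monomial coordinates of $\cM_K$ pull back under $\sigma_F$ to locally bounded functions on $\cT_K$. By normality, $\sigma_F$ extends to a holomorphic self-map of $\cT_K$. It maps strata into strata, by the formula
\begin{equation}\label{eq:stratum}
\Sigma_\Gamma\to\Sigma_{F^{-1}\Gamma},\qquad
(x,\xi)\mapsto\bigl(\sigma_F(x),\ \bar L[F,\Gamma]\,\xi+c(x)\bigr).
\end{equation}

\section{Contraction on $\cG/K$ implies condition (3)}\label{sec:nec}

In this section the IFS on $\bG$ is contracting. Twist subgroups need not be known to be undistorted in $\bG$, so we use only the properness of the word norm.

\begin{prop}\label{prop:linear}
We have $\hs_K<1$.
\end{prop}

\begin{proof}
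Fix a level $n$ at which \eqref{eq:lift} holds, and fix a representative of each orbit of multicurves. Finitely many pairs $(F,\Gamma)$, with $F\in B^n$ and with $\Gamma$ and $F^{-1}\Gamma$ both representatives, account for all maps $\bar L$ of level $n$. For a representative $\Gamma$ and $\xi\in\R^\Gamma/W_\Gamma$, put
\[
\ell(\xi):=\min\{|\tw(v)|:v\in\Z^\Gamma,\ \|(v\bmod W_\Gamma)-\xi\|\le1\}.
\]
A bounded change in $\xi$ changes $\ell(\xi)$ by a bounded amount. The sublevel sets of $\ell$ are bounded, because $\Z^\Gamma/\Lambda_\Gamma$ injects into $\bG$.

Round a minimizing $v$ to a vector divisible by $(d!)^n$ and apply \eqref{eq:lift}. This gives $\ell(\bar L\xi)\le\frac12\ell(\xi)+C$ for all maps $\bar L$ of level $n$. So there is a bounded set, independent of $\xi$, into which all sufficiently long products of these maps send $\xi$. Taking for $\xi$ large multiples of the coordinate vectors, we find that all sufficiently long products have norm at most $1/2$.
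\end{proof}

\begin{prop}\label{prop:neutral}
Condition \textup{(3b)} holds.
\end{prop}

\begin{proof}
Let $F^{-1}\Gamma=\Gamma$. Let $p\colon\cG_\Gamma\to H:=H(F,\Gamma)$ be the projection, and put $K':=p(K\cap\cG_\Gamma)$. The group $H$ acts faithfully on $\cN:=\prod\cT(\hS,A'_S)$. The return maps induce an automorphism $\alpha$ of $\cN$. If $g\in\cG_\Gamma$ lifts under $F$, then
\[
p(\tilde g)=\alpha\,p(g)\,\alpha^{-1}.
\]
In particular $\alpha K'\alpha^{-1}\subset K'$.

We claim that a power of $\alpha$ lies in $H$. This is clear on a factor whose return map is a homeomorphism. A $(2,2,2,2)$ factor is the upper half-plane with the action of $P\Gamma(2)$, and $\alpha$ acts on it by an integer matrix $A$ of positive determinant \cite[\S9]{DH}. Let $K_S$ be the projection of $K'$ to this factor.

Suppose $K_S=1$. By the Smith normal form, $A^n$ conjugates some Dehn twist in $P\Gamma(2)$ to the $b$th power of a Dehn twist, with $b\ge1$. Represent the first twist by a curve $\gamma\subset S$, and put $\Gamma_1:=\Gamma\cup\{\gamma\}$. On the space spanned by $F^{-n}\Gamma_1$, let $\chi$ be the sum of the coefficients of those curves in $S$ that split $A'_S$ into two pairs. Then $\chi(v)$ is the exponent of the projection of $\tw(v)$ to our factor. So $\chi$ vanishes on $W_{F^{-n}\Gamma_1}$, while $\chi(L[F^n,\Gamma_1]\gamma)=b$. Hence $\|\bar L[F^n,\Gamma_1]\|\ge1/\#P$ for all $n$, contrary to Proposition~\ref{prop:linear}.

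Thus $K_S$ is a nontrivial normal subgroup of $P\Gamma(2)$, so it is nonelementary. The $\Z$-span $\mathcal O$ of its preimage in $\mathrm{SL}_2(\Z)$ is then a full lattice in $M_2(\Q)$. Conjugation by $A$ maps $\mathcal O$ into itself and has determinant one, so it preserves $\mathcal O$. The normalizer of $\mathcal O$ in $\mathrm{PSL}_2(\R)$ is discrete and contains the lattice $P\Gamma(2)$, necessarily with finite index. So a power of $A$ lies in $P\Gamma(2)$, and the claim follows.

Replace $F$ by a high iterate, multiplied by an element of $\cG_\Gamma$, and keep the same group $H$. We may then assume that $\alpha$ is the identity and that \eqref{eq:lift} holds. For $\eta\in H/K'$ let $\ell(\eta)$ be the least value of $|g|$ over all $g\in\cG_\Gamma$ that project to $\eta$. Write a minimizing $g$ as $g_1e$, where $g_1$ lifts under $F$ and $e$ belongs to a fixed finite subset of $\cG_\Gamma$. Then $\tilde g_1e$ also projects to $\eta$, so $\ell(\eta)\le\frac12\ell(\eta)+C$. Thus $\ell$ is bounded. Since $\cG_\Gamma/(K\cap\cG_\Gamma)$ injects into $\bG$, the group $H/K'$ is finite.
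\end{proof}

\section{Normality of the pullback maps}\label{sec:normal}

\begin{prop}\label{prop:attractor}
Suppose $\hs_K<1$. There is a compact set $Q\subset\cM_K$ with the following property. For each compact $Q'\subset\cM_K$, the sets $\pi\sigma_F(\pi^{-1}Q')$, $F\in B^*$, lie in a single compact set, and they lie in $Q$ when the level of $F$ is high.
\end{prop}

\begin{proof}
Let $I$ be the set of boundary divisors of $\bM$. Identifying a curve with its divisor, we regard each $\R^\Gamma$ as a coordinate subspace of $\R^I$. Let $\mathcal C\subset\R^I$ be the union of the finitely many cones $C_\Gamma$.

By Hoffman's bound \cite{Hof}, the distance from a point to a polyhedral cone is at most a constant times the amount by which the point violates the defining inequalities. We deduce that
\begin{equation}\label{eq:hoffman}
\dist(y,\mathcal C)\asymp\|y\bmod W_\Gamma\|\qquad\text{for }y\in\R_{\ge0}^\Gamma .
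\end{equation}
Indeed, the bound applied to $C_\Gamma$ gives one inequality. For the other, suppose a point of $C_{\Gamma'}$ is within $\epsilon$ of $y$. Its coordinates outside $\Gamma$ are at most $\epsilon$, so it is within $O(\epsilon)$ of $C_{\Gamma'}\cap\R^\Gamma\subset W_\Gamma$.

Give the line bundles of the boundary divisors smooth norms. Define $Z\colon\cM\to\R^I$ by taking $-\frac1{2\pi}\log$ of the norms of their canonical sections. In each chart, $Z=\im\zeta+O(1)$. Put $h:=\dist(Z,\mathcal C)$. A subset of $\cM$ is relatively compact in $\cM_K$ exactly when the monomial coordinates are bounded on it in each chart. By Hoffman's bound this happens exactly when $h$ is bounded on it.

Fix $n$. Cover $\bM$ by finitely many charts that are small enough for Lemma~\ref{lem:local} to apply to all members of a basis of $B^n$. That lemma and \eqref{eq:hoffman} give
\[
h(\sigma_F\tau)\le C\max_{F'\in B^n,\,\Gamma}\|\bar L[F',\Gamma]\|\;h(\tau)+C_n
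\qquad(F\in B^n,\ \tau\in\cT),
\]
with $C$ independent of $n$. For large $n$ the coefficient of $h(\tau)$ is at most $1/2$. Iterating this inequality, and using the case $n=1$ for the remaining steps, proves the proposition for points of $\cT/K$. The general case follows by continuity.
\end{proof}

We use the following form of the big Picard theorem \cite{Nog,JK}. Let $N$ be a complex manifold, and let $N^\circ$ be the complement of a divisor with normal crossings. Then every holomorphic map $N^\circ\to\PP^1-\{0,1,\infty\}$ extends to a holomorphic map $N\to\PP^1$, and these extensions form a normal family.

\begin{lem}\label{lem:normal}
Let $N$ be connected, and let $h_k\colon N^\circ\to\cT_K$ be holomorphic maps, each with image in a single stratum. Suppose that for each compact $A\subset N$ the sets $\pi h_k(A\cap N^\circ)$ lie in one compact subset of $\cM_K$. Then each $h_k$ extends holomorphically to $N$. For suitable $g_k\in\bG$, a subsequence of $(g_kh_k)$ converges locally uniformly on $N$, and the limit maps $N^\circ$ into a single stratum.
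\end{lem}

\begin{proof}
Apply the theorem just quoted to each cross-ratio. The induced maps to $\bM$ extend, and we may assume that they converge. Near any point of $N$ they then take values in one chart. There the monomial coordinates of $\cM_K$ are uniformly bounded holomorphic functions. By the theorems of Riemann and Montel, the maps $\pi h_k$ extend, and a subsequence converges.

Let $U$ be a small ball in $N$. The set $U\cap N^\circ$ is connected. So $h_k$ maps it into a single component over a small open subset of $\cM_K$, and $h_k$ extends. These components are relatively compact and are permuted transitively by $\bG$.

Choose $g_k$ so that the values $g_kh_k$ at a base point stay in a compact set. Passing along chains of such balls, and using properness of the action, we see that near each point of $N$ the maps $g_kh_k$ take values in finitely many of these components. Montel's theorem gives a convergent subsequence. The last assertion follows from Hurwitz's theorem, applied to the cross-ratios.
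\end{proof}

Assume $\hs_K<1$. Choose a resolution of $\cT_K$ in which the complement of $\cT/K$ has normal crossings. The resolution map is proper, so locally uniform convergence descends from it. Proposition~\ref{prop:attractor} and Lemma~\ref{lem:normal} now give:

\begin{cor}\label{cor:normal}
Let $F_k\in B^*$, and suppose there are points $u_k$ such that $u_k$ and $\sigma_{F_k}(u_k)$ stay in a compact subset of $\cT_K$. Then a subsequence of $(\sigma_{F_k})$ converges locally uniformly on $\cT_K$.
\end{cor}

We call such a limit a \emph{limit map} if the levels of the $F_k$ tend to infinity. A limit map takes values in $\pi^{-1}Q$, and it sends $\cT/K$ into a single stratum. By a diagonal argument, Corollary~\ref{cor:normal} also holds for sequences of limit maps, and their limits are limit maps.

\begin{proof}[Proof that \textup{(1)} and \textup{(2)} are equivalent]
For all $u\in\cT_K$ we have
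\[
\sigma_w(gu)=(w@g)\,\sigma_{w'}(u).
\]
Assume (2), with attractor $A$, and fix $u$ and $g$. For long words $w$, both $\sigma_w(gu)$ and $\sigma_{w'}(u)$ lie in $A$. So $w@g$ belongs to the finite set $\{h\in\bG:hA\cap A\ne\emptyset\}$. This proves (1).

Assume (1). By Propositions~\ref{prop:linear} and~\ref{prop:attractor}, there is a compact $\Omega\subset\cT_K$ such that $\bG\Omega$ is invariant under the IFS and contains $\pi^{-1}Q$. For $u\in\bG\Omega$ put $|u|:=\min\{|g|:u\in g\Omega\}$. Fix a word length for which \eqref{eq:half} holds. The displayed identity gives $|\sigma_wu|\le\frac12|u|+C'$ for words of that length. Every point is sent into $\bG\Omega$ by all long words, so (2) follows.
\end{proof}

\section{Condition (3) implies contraction on $\cG/K$}\label{sec:suff}

\subsection{Chains of branched coverings}
For a Riemann sphere with marked set $A$, let $\mathcal Q(A)$ be the space of integrable quadratic differentials that are holomorphic off $A$, with the $L^1$ norm. This is the cotangent space to Teichm\"uller space. The coderivative of $\sigma_R$ is the push-forward $R_*$. We have $\|R_*q\|\le\|q\|$, and equality implies $R^*R_*q=(\deg R)\,q$; see \cite{DH}.

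\begin{lem}\label{lem:chain}
For $n\ge1$ let $R_n\colon(\hS_{n-1},A_{n-1})\to(\hS_n,A_n)$ be a covering of spheres of degree at most $d$, branched over $A_n$, where $3\le\#A_n\le p$. For large $n$ define $A'_n\subset A_n$ as follows.
\begin{enumerate}
\item[(i)] If $\deg R_n=1$ for all large $n$, put $A'_n:=A_n$. In this case $R_n(A_{n-1})=A_n$ for all large $n$.
\item[(ii)] Suppose \textup{(i)} fails, and there are four-point subsets of the $A_n$ such that, for all large $n$, the map $R_n$ is a covering between the corresponding $(2,2,2,2)$-orbifolds. Let $A'_n$ be these subsets.
\item[(iii)] Otherwise put $A'_n:=\emptyset$.
\end{enumerate}
Consider complex structures that make $R_1,\dots,R_n$ holomorphic, and for which all the marked spheres lie in fixed compact subsets of their moduli spaces. Then the norm of
\[
(R_n\circ\dots\circ R_1)_*\colon\mathcal Q(A_0)\to\mathcal Q(A_n)/\mathcal Q(A'_n)
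\]
tends to zero as $n\to\infty$, uniformly in these structures.
\end{lem}

\begin{proof}
Case (i) is trivial. Otherwise group the maps into consecutive \emph{blocks}, each of degree greater than $\max(p,4)$ and at most $d\max(p,4)$.

Suppose a block $R$ of degree $e$ preserves the norm of some $q\ne0$, and let $R_*q$ have $k$ poles. Every preimage of one of these poles is either a critical point or a pole of $q$. The Riemann--Hurwitz formula gives $2e-2\ge(ke-p)/2$, so $k=4$. Thus $R_*q$ has four poles and no zeros. Suppose that the next block $R'$ preserves the norm of $R_*q$. Then $R'$ pulls back one such differential to another, so it is a covering of $(2,2,2,2)$-orbifolds.

Since $\deg R'>4$, the cone points in the range of $R'$ are its critical values, and those in its domain are their noncritical preimages. So they are determined by $R'$ alone. The factors of $R'$ are also coverings of such orbifolds, because the intermediate differentials have no zeros.

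In case (iii), it follows that there are infinitely many triples of consecutive blocks whose push-forward has norm less than one for every complex structure. Otherwise we would be in case (ii).

In case (ii), consider two consecutive late blocks and the operator that they induce on the quotient spaces $\mathcal Q(A)/\mathcal Q(A')$. Represent a unit vector by a differential of norm one. Either its norm drops, or its image has poles only at the four cone points and so vanishes in the quotient. Hence this operator has norm less than one.

Pairs and triples of blocks have bounded degree, so they have finitely many topological types. For each type, the norm is a continuous function on a finite cover of a moduli space. The norms in question are therefore bounded by a constant less than one, and the lemma follows.
\end{proof}

\subsection{Limit maps are bounded}

\begin{prop}\label{prop:bounded}
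Assume condition \textup{(3)}. Then every limit map has relatively compact image in $\cT_K$. If no element of $B^*$ has a neutral piece, then every limit map is constant.
\end{prop}

\begin{proof}
Call a limit map \emph{bad} if its image is not relatively compact, or, for the second assertion, if it is not constant. Suppose that a bad limit map exists.

\emph{Step 1: histories.} Fix $\star\in\cT/K$. By Proposition~\ref{prop:attractor} there is a compact $\Omega\subset\cT_K$ whose translates contain all the points $\sigma_F(\star)$. A \emph{history} is a sequence of limit maps $s_0,s_1,\dots$, together with elements $f_i\in B$, such that
\[
s_i(\star)\in\Omega,\qquad s_{i-1}=\sigma_{f_i}\circ s_i .
\]
Only finitely many of the maps $\sigma_f$, $f\in B$, send a point of $\Omega$ into $\Omega$. So by Corollary~\ref{cor:normal}, any sequence of histories has a subsequence that converges term by term to a history.

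Every limit map $\lim\sigma_{F_k}$ is a translate of the initial term of a history. To see this, factor $F_k$ into elements of $B$. Insert elements of $\cG$ between the factors so that each right-hand partial product sends $\star$ into $\Omega$. Then pass to a diagonal subsequence.

Call a history bad if $s_0$ is bad. Suppose $s_{i_k}\to s'$ with $i_k\to\infty$. A subsequence of the maps $\sigma_{f_1}\circ\dots\circ\sigma_{f_{i_k}}$ converges to a limit map $t$, and
\begin{equation}\label{eq:factor}
s_0=t\circ s'.
\end{equation}
So if $s_0$ is bad, then $s'$ is bad.

\emph{Step 2: a history that does not degenerate.} Among all bad histories, choose one that maximizes $\mu:=\min_i m(s_i(\star))$. We claim that whenever $i_k\to\infty$ and $s_{i_k}(\star)$ converges, the limit lies in the same stratum as $s_{i_k}(\star)$ for all large $k$.

Suppose not. Pass to a subsequence along which the strata always differ and the shifted histories $(s_{i_k+j})_j$ converge to a history $(s'_j)$. This history is bad, by Step 1. Fix $j$. For large $k$, one and the same map sends $s_{i_k+j}(\star)$ to $s_{i_k}(\star)$ and $s'_j(\star)$ to $s'_0(\star)$. This map sends strata into strata, so $s_{i_k+j}(\star)$ and $s'_j(\star)$ lie in different strata. Therefore
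\[
m(s'_j(\star))>m(s_{i_k+j}(\star))\ge\mu .
\]
This holds for every $j$, which contradicts the choice of $\mu$.

By the claim, we can lift the points $s_i(\star)$ to points $(x_i,\xi_i)\in\Sigma_{\Gamma_i}$, where the $\Gamma_i$ range over a finite set and the lifts stay in compact sets. After multiplying each $f_i$ on the left by an element of $K$, we have $f_i^{-1}\Gamma_i=\Gamma_{i-1}$, and $\sigma_{f_i}$ sends $(x_i,\xi_i)$ to $(x_{i-1},\xi_{i-1})$. By properness, only finitely many maps of the form \eqref{eq:stratum} occur. Write them as
\[
(x,\xi)\mapsto(\sigma_{f_i}(x),\ \bar L_i\xi+c_i(x)).
\]

Put $T_{j,n}:=\sigma_{f_{j+1}}\circ\dots\circ\sigma_{f_n}$. Give $\cT(\Gamma_n)$ the maximum of the Teichm\"uller metrics of its factors. Then $T_{j,n}\colon\cT(\Gamma_n)\to\cT(\Gamma_j)$ is $1$-Lipschitz and sends $x_n$ to $x_j$. So for each $r$, the orbits that start within distance $r$ of $x_n$ stay in compact sets independent of $n$.

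\emph{Step 3: the neutral factors.} Starting from a piece of $\Gamma_j$ and taking successive parents, we get a chain as in Lemma~\ref{lem:chain}. Two chains that meet agree from then on, and each $\Gamma_n$ has at most $\#P-2$ pieces. So the chains have only finitely many different tails.

Keep the tails of types (i) and (ii), except those with $\#A'_n=3$. For large $n$, let $\cN_n$ be the product of the spaces $\cT(\hS_n,A'_n)$ over these tails. The forgetful map $\pr_n\colon\Sigma_{\Gamma_n}\to\cN_n$ is a surjective holomorphic submersion with connected fibers.

Choose times $n_1<n_2<\cdots$ at which $\Gamma_n$ is the same multicurve $\Gamma$, and at which each of these tails passes through the same piece with the same set $A'$. Write $\cN$ and $\pr$ for the common space and map. We may assume that $s_{n_k}\to s'$ and $T_{0,n_k}\to t$, so that \eqref{eq:factor} holds.

For large $k$, the element $F:=f_{n_1+1}\cdots f_{n_k}$ satisfies $F^{-1}\Gamma=\Gamma$, and all the pieces that we kept are neutral for $F$. By (3b), the image $K'$ of $K\cap\cG_\Gamma$ in the product of their pure mapping class groups has finite index.

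\emph{Step 4: the map $t$ is constant on the fibers of $\pr$.} Let $(\dot x,\dot\xi)$ be a vector of norm at most one, tangent to a fiber of $\pr_n$ at a point $(x,\xi)$, where $x$ is within distance $r$ of $x_n$. On the piece $S_n$ of any chain, $\dot x$ annihilates $\mathcal Q(A'_n)$. So Lemma~\ref{lem:chain} gives
\[
\|dT_{j,n}(\dot x)\|\le\epsilon_{j,n}\le1,
\qquad\text{where }\lim_{n\to\infty}\epsilon_{j,n}=0\text{ for each }j.
\]
The second component of $T_{0,n}(x,\xi)$ is
\[
\bar L_1\cdots\bar L_n\,\xi+\sum_{j=1}^n\bar L_1\cdots\bar L_{j-1}\;c_j(T_{j,n}x).
\]
By (3a), $\|\bar L_1\cdots\bar L_j\|\le C\theta^j$ for some $\theta<1$. The functions $c_j$ and their derivatives are uniformly bounded on the compact sets of Step 2.

Two things follow. First, the maps $T_{0,n_k}$ send each compact subset of $\Sigma_\Gamma$ into a fixed compact subset of $\Sigma_{\Gamma_0}$. So $t(\Sigma_\Gamma)$ lies in one stratum. Second, the derivative of the second component along our vector has norm at most
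\[
C'\Bigl(\theta^n+\sum_{j=1}^n\theta^{j}\epsilon_{j,n}\Bigr),
\]
which tends to zero. So every path in a fiber of $\pr$ is mapped by $T_{0,n_k}$ to paths whose lengths tend to zero. This proves the assertion.

\emph{Step 5: conclusion.} Since $t$ is defined on $\cT_K$, the map it induces on $\Sigma_\Gamma$ is invariant under $K\cap\cG_\Gamma$. By Step 4 this map factors through a holomorphic map
\[
\bar t\colon\cN/K'\to\cT_K .
\]
The image of $\bar t$ lies in one stratum and in $\pi^{-1}Q$. The space $\cN/K'$ is a finite cover of a product of moduli spaces. So it is the complement of a divisor with normal crossings in a compact complex manifold. By Lemma~\ref{lem:normal}, $\bar t$ extends to that manifold, and so it has relatively compact image. If there are no neutral pieces, then $\cN$ is a point and $\bar t$ is constant.

By Step 2, the point $s'(\star)$ lies in the stratum of $\Gamma$. Hence so does all of $s'(\cT/K)$. By \eqref{eq:factor}, the set $s_0(\cT/K)$ lies in the image of $\bar t$. Since $\cT/K$ is dense in $\cT_K$, the map $s_0$ is not bad. This is a contradiction.
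\end{proof}

\subsection{Proof that (3) implies (1)}
Let $\star$ and $\Omega$ be as in Step 1. For each $n$ choose a basis $\sfX_n$ of $B^n$ such that $\sigma_w(\star)\in\Omega$ for all $w\in\sfX_n$. With respect to this basis,
\[
\sigma_w(g\star)\in(w@g)\,\Omega .
\]
We claim that there is an $n$ such that each $w\in\sfX_n$ admits an integer $r(w)\in[1,n]$ with
\[
|g|\le r(w)\ \Longrightarrow\ |w@g|\le r(w)/2 .
\]

Otherwise choose, for each $n$, an element $w_n\in\sfX_n$ that admits no such integer. A subsequence of $(\sigma_{w_n})$ converges to a limit map. By Proposition~\ref{prop:bounded}, its image lies in the interior of a compact set $\Omega'$. Choose $b\ge1$ so that $h\Omega\cap\Omega'\ne\emptyset$ implies $|h|\le b$. For large $n$ in the subsequence we have $\sigma_{w_n}(g\star)\in\Omega'$ whenever $|g|\le2b$. So $r(w_n)=2b$ works, a contradiction.

Now let $w\in\sfX_n$ and $g\in\bG$. Cut a geodesic word for $g$ into subwords $g_1,g_2,\dots$ as follows. The subword $g_1$ has length $r(w)$. Write $w\cdot g_1=(w@g_1)\cdot w'$. Then $g_2$ has length $r(w')$, and so on, with the last subword possibly shorter. Since $w@g=(w@g_1)(w'@g_2)\cdots$, we get $|w@g|\le\frac12|g|+n$. This is \eqref{eq:half}, and the proof of Theorem~\ref{thm:main} is complete. \qed

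\subsection{Proof of Theorem \ref{thm:metric}}
Fix a projective embedding of $\cM_K$, and measure diameters with the Fubini--Study metric. Choose connected, relatively compact open sets $U_0\Subset U_1$ in $\cT_K$ such that the translates of $U_0$ cover $\pi^{-1}Q$.

By Proposition~\ref{prop:bounded}, all limit maps are constant. So if $A$ is compact and $F$ has high level, then $\sigma_F(A)$ lies in a translate of $U_0$, and $\pi\sigma_F(A)$ is small. In particular, for some $n$ there is a basis of $B^n$ whose members map $U_1$ into $U_0$, with images that project to small sets.

By Montel's theorem and the open mapping theorem, there is $\theta<1$ such that
\[
\diam\varphi(U_0)\le\theta\diam\varphi(U_1)
\]
for all bounded holomorphic functions $\varphi$ on $U_1$. Apply this repeatedly to affine coordinates. For each word $w$ of length $k$ in our basis we get $\diam\pi\sigma_w(U_1)=O(\theta^k)$. Consequently, for each compact $A$,
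\[
\max_{F\in B^j}\diam\pi\sigma_F(A)=O(\theta^{j/n}).
\]

Let $\delta_0(u,u')$ be the infimum of $\diam\pi(E)$ over connected sets $E$ containing $u$ and $u'$. This is a $\bG$-invariant metric. It induces the topology of $\cT_K$, because $\pi$ has discrete fibers and $\cT_K$ is locally compact and locally connected. Choose $\lambda$ with $\theta^{1/n}<\lambda<1$, and put
\[
\delta(u,u'):=\delta_0(u,u')+\sum_{j\ge1}\lambda^{-j}\max_{F\in B^j}\delta_0(\sigma_Fu,\sigma_Fu').
\]
The series converges locally uniformly. So $\delta$ is an invariant metric that induces the same topology. Shifting the index gives $\delta(\sigma_fu,\sigma_fu')\le\lambda\,\delta(u,u')$ for all $f\in B$. \qed

\section{Examples}\label{sec:ex}

From now on $K=K_{\max}$. The spaces $W_\Gamma$ can then be read from the Thurston matrices.

\begin{lem}\label{lem:denom}
If $v\in\Lambda_\Gamma$, then all the vectors $L[F,\Gamma]v$, $F\in B^*$, are integral. Conversely, if $v\in\Z^\Gamma$ and these vectors have a common denominator, then $v\in W_\Gamma$.
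\end{lem}

\begin{proof}
The change in the coordinate $\zeta'$ of Lemma~\ref{lem:local} defines a homomorphism $\cG\to\Z^{F^{-1}\Gamma}$. If $\tw(v)$ lifts under $F$, then a power of its lift is the corresponding power of a multitwist with exponents $Lv$. So the homomorphism sends the lift to $Lv$, which is therefore integral. For the converse, take a multiple of $v$ which, together with all its images, is divisible by $d!$. By induction on the level, the corresponding multitwist lifts under every element of $B^*$.
\end{proof}

In particular, if the nontrivial iterated preimages of a curve have bounded degree, then its twist has finite order in $\bG$.

\subsection{Polynomials}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Here discs do not contain $\infty$. The components of the preimage of a disc are disjoint discs, so no two nontrivial preimages of a curve are isotopic. Up to $\cG$ there are only finitely many Levy discs.

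\emph{Sufficiency.} Suppose that active preimages of Levy discs have degree at most $M$. We first check (3a). Let $N$ be the number of orbits of curves. Consider a sequence of $n$ successive nontrivial preimages of a curve. If it contains $N$ consecutive steps of degree one, then an orbit repeats among them. So one of the curves bounds a Levy disc, and the twist about the last curve has finite order in $\bG$. Otherwise the total degree is at least $2^{\lfloor n/N\rfloor}$. Hence $\hs_K\le2^{-1/N}$.

To check (3b), let $D$ be a Levy disc. Consider the pure braids on $D$ that lift to every cover of $D$ of degree at most $dM$ branched over $P\cap D$, with the lift fixing the boundary and all preimages of $P\cap D$. They form a subgroup $H_1$ of finite index.

On an inactive preimage $D'$, such a lift is trivial in $\cG$. This is clear if $D'$ contains at most one marked point. Otherwise $D'$ contains all of $P-\{\infty\}$. Then no curve of $D$ has a nontrivial preimage, so the pullback map from the Teichm\"uller space of $\widehat D$ to $\cT$ is constant \cite[\S5]{KPS}. The lift therefore fixes a point of $\cT$, and so it is trivial. Preimages of inactive discs are inactive. By induction on the level, $H_1\subset K$.

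The return map of a piece is again a topological polynomial, so it cannot be a $(2,2,2,2)$-covering of degree greater than one. Hence each neutral piece $S$ has a return map of degree one, and its outer boundary bounds a Levy disc. The elements of the corresponding group $H_1$ that are supported in $S$ project onto a subgroup of finite index in the factor $\PMod(\hS,A_S)$. They project trivially to the other factors. This proves (3b).

\emph{Necessity.} Assume (3). Let $D$ be a Levy disc for $F_0$, with boundary $\gamma$. The multicurves $F_0^{-n}\gamma$ increase to a multicurve $\Gamma$ with $F_0^{-1}\Gamma=\Gamma$, and its curves bound disjoint discs. Let $D'$ be an active component of $F^{-1}(D)$, of degree $e$.

Suppose that $\partial D'$ is nontrivial. The coefficient of $\gamma$ in $L[F_0^n,\Gamma]\gamma$ equals one for all $n$. So by (3a) there is a vector $v\in\Lambda_\Gamma$ with $v_\gamma\ne0$, which we fix. The coefficient of $\partial D'$ in $L[F,\Gamma]v$ is $v_\gamma/e$. Lemma~\ref{lem:denom} gives $e\le|v_\gamma|$.

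Otherwise $D'$ contains $P-\{\infty\}$, and $D$ contains at least three marked points. Thus $D$ is a neutral piece for $F_0$. By (3b), pullback under $F$ descends to a map $\Phi\colon Y\to\cM$. Here $Y$ is a cover of the moduli space of $\widehat D$, of finite degree $k$ independent of $F$. The map $\Phi$ is not constant, because $D'$ is active.

This moduli space is a hyperplane complement in the projective space of configurations of $P\cap D$ in $\C$ modulo affine maps. Take a generic line $z(t)=z_0+tz_1$ of configurations, and a component $E$ of its preimage in $Y$ on which $\Phi$ is not constant. Along $E$, the map $\Phi$ is represented by points $x_a(t)$, for $a\in P-\{\infty\}$. These are preimages of points of $z(t)$ under a monic polynomial of degree $e$ whose critical values lie in $z(t)$.

If a disc of radius $r$ contains these critical values, then its preimage is a continuum of capacity $r^{1/e}$, and so has diameter at most $4r^{1/e}$. Hence the algebraic functions $x_a-x_b$ are bounded for bounded $t$, and are $O(|t|^{1/e})$ at infinity. On a cover of the line of degree $k'$ where they are single-valued, each has at most $k'/e$ poles. It follows that each ratio $(x_a-x_b)/(x_a-x_c)$ has degree at most $2k/e$ on $E$. One of these ratios is not constant, so $e\le2k$.

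\emph{Decidability.} Form a finite directed graph whose vertices are the $\cG$-orbits of pairs $(D,\delta)$, where $D$ is a disc and $\delta\subset D$ is a nontrivial curve. The edges record the preimage pairs under the members of a basis of $B$. Each edge is labelled by the degree on the disc. The Levy discs are those for which $(D,\partial D)$ lies on a cycle with all labels equal to one. The condition of the theorem says that, starting from a pair whose disc is a Levy disc, one cannot reach a cycle that has a label greater than one.
\end{proof}

\begin{ex}
Parry and Pilgrim compute the pullback of curves for a cubic polynomial whose two finite critical values are opposite points of a $4$-cycle \cite[\S8.2]{PP}. They show that its biset is not contracting. By their computation, the Levy discs are the discs about two consecutive points of the cycle. Every active preimage of such a disc is again of this kind, and has degree one. So this biset is subhyperbolic.
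\end{ex}

\begin{ex}
Take a cubic topological polynomial with $P=\{v,v',a,b,\infty\}$. Here $v$ and $v'$ are the simple critical values, $v\mapsto a\mapsto a$, and $v'\mapsto b\mapsto b$. Pushing $a$ and $b$ realizes all permutations of the fibers over these two points.

So a disc about $\{a,b\}$ is a Levy disc. For another element of $B$, it has a preimage about $\{a,v'\}$. That disc has a preimage of degree two about $\{a,v\}$, which in turn has a preimage of degree two about $\{a,v\}$. This biset is therefore not subhyperbolic.
\end{ex}

\subsection{Case $\#P=4$}
Here the Thurston matrices are numbers, called multipliers. They label the edges of a finite directed graph on the three orbits of curves, which is the strata scrambler of \cite{PP} with the empty multicurve removed.

\begin{cor}
Suppose $\#P=4$ and the orbifold of $f$ is not Euclidean. Call a vertex \emph{integral} if every cycle reachable from it has an integer as the product of its multipliers. Then $B$ is subhyperbolic if and only if every cycle through a vertex that is not integral has product less than one. In that case the IFS is uniformly contracting for an invariant metric on $\cT_K$.
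\end{cor}

\begin{proof}
A nonempty multicurve cuts the sphere into pairs of pants, and no element of $B^*$ has a $(2,2,2,2)$-orbifold. So there are no neutral pieces. By Lemma~\ref{lem:denom}, the integral vertices are exactly the orbits of curves whose twists have finite order in $\bG$. So the condition says that $\hs_K<1$. Apply Theorems~\ref{thm:main} and~\ref{thm:metric}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}
Let $f$ be a quadratic Thurston map with $P=\{c,v,a,b,p\}$ and portrait
\[
c_1\stackrel{2}{\mapsto}c\stackrel{2}{\mapsto}v\mapsto a\mapsto b\mapsto a,\qquad p\mapsto p,
\]
where the critical point $c_1$ is not marked. Its orbifold has signature $(2,4,4,4)$, so it is hyperbolic. By twisting we may choose freely which preimage of $b$ is called $a$, and which preimage of $p$ is called $p$.

Write $xy$ for the orbit of curves that separate $\{x,y\}$ from the other three points. The critical values are $c$ and $v$. The possible nontrivial preimages under elements of $B$, with their degrees, are as follows.
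\[
\begin{array}{c|c|c}
\text{curve}&\text{preimages}&\text{degree}\\ \hline
ab&ab,\ va&1\\
ap&vp,\ bp&1\\
bp&ap&1\\
cv&cv,\ cb,\ ab,\ vp,\ bp,\ va&1\\
va&ap&2\\
vp&cp&2\\
cb,\ cp&\text{none}&\\
ca&vb&2\\
vb&ca&2
\end{array}
\]
The eight orbits other than $ca$ and $vb$ are closed under pullback, and every cycle among them has degree one. By Lemma~\ref{lem:denom}, their twists have finite order in $\bG$. The remaining two orbits are interchanged, with weight $1/2$. So $\hs_K\le1/2$.

Let $D$ be a disc with $D\cap P=\{a,b,p\}$. It contains no critical value, so it has two preimages, each of degree one. For a suitable element of $B$, one of them is isotopic to $D$ and the other contains only $v$. For a suitable twist $F$ of the second iterate of this element, the return map of $D$ is the identity. Then every mapping class supported in $D$ lifts under $F$ to itself. If $B$ were subhyperbolic, then \eqref{eq:lift}, applied to an iterate of $F$, would show that these mapping classes have finite image in $\bG$.

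For another element of $B$, one preimage $D_1$ of $D$ contains $v,a,p$. Continue with arbitrary elements of $B$, and let $D_n$ be the full preimage of $D_{n-1}$. The disc $D_2$ has degree two over $D_1$ and contains $c,v,b,p$. Its complement is a disc with one marked point. By induction, the complement of each later $D_n$ is a union of disjoint discs with at most one marked point each. So $D_n$ is connected, contains $p$, and has degree $2^{n-1}$ over $D$.

The mapping class that pushes $p$ along a loop in $D-\{a,b\}$ lifts through these $n$ steps exactly when the loop lifts to a closed loop in $D_n$ at $p$. Such loops form a subgroup of index $2^{n-1}$ in $\pi_1(D-\{a,b\},p)$. Since $n$ is arbitrary, the point-pushing classes have infinite image in $\bG$. Hence $B$ is not subhyperbolic. By Theorem~\ref{thm:main}, it satisfies (3a) and violates (3b). \qed

\end{document}
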